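\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{cont}[subsection]{Contents}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\begin{document}
\title{On the Chow groups of geometrically rational $4$-folds over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Over every finite field we construct smooth projective geometrically rational $4$-folds with Galois-invariant cycle classes of codimension two which do not descend, even up to numerical equivalence. Four is the least possible dimension. We also show that every finite abelian group embeds into the cokernel of the descent map of some geometrically rational variety, and that for every prime $\ell$ there is $\ell$-torsion in this cokernel in dimension $\ell+2$. When $\ell$ is not the characteristic we obtain non-torsion counterexamples to the $\ell$-adic integral Tate conjecture.
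\end{abstract}
\footnotetext[1]{\it 2020 Mathematics Subject Classification. \rm 14C15, 14C25, 14G15, 14M20.}
\maketitle

\section{Introduction}

Let $k$ be a finite field of characteristic $p$ and let $G_k=\Gal(\overline k/k)$. For a smooth projective variety $X$ over $k$ write $\overline X=X\times_k\overline k$, and let $Q(X)$ be the cokernel of the map
$$CH^2(X)\longrightarrow CH^2(\overline X)^{G_k}.$$
Using the method of \cite{CTO}, Pirutka \cite{Pi1} found geometrically rational $5$-folds with $Q(X)\neq0$ over $\mathbb F_p$ for infinitely many $p$. P\'al \cite{Pal} gave explicit smooth models for them over all large enough finite fields of odd characteristic, and showed that they carry non-torsion classes violating the integral Tate conjecture. In these examples $Q(X)$ is killed by $2$. Our first result determines the least dimension in which descent can fail, over every finite field.

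\begin{thm}\label{A}
Let $k$ be any finite field.
\begin{enumerate}
\item[$(a)$] For every $r\geq1$ there is a smooth projective $4$-fold $X$ over $k$, rational over the quadratic extension of $k$, such that $(\Z/2)^r$ is a direct summand of $Q(X)$ and $H^*_{\textrm{\rm\'et}}(\overline X,\Z_\ell)$ is torsion-free for every $\ell\neq p$.
\item[$(b)$] If $X$ is smooth, projective and geometrically rational of dimension at most three, then $Q(X)=0$.
\end{enumerate}
\end{thm}

Part $(b)$ is a short deduction from a theorem of Koll\'ar and Tian \cite{KT}; its prime-to-$p$ part also follows from \cite[Theorem 1.11]{Ti} and \cite{CTK}. Part $(a)$ is the case $n=2$ of the next result, in which $n$ is allowed to be divisible by $p$.

\begin{thm}\label{B}
Let $k$ be any finite field, let $n\geq2$ and $r\geq1$, and let $k'/k$ be the extension of degree $n$. There is a smooth projective variety $X$ of dimension $2n$ over $k$ such that $X'=X\times_kk'$ is rational, and there are classes
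$$\alpha_1,\ldots,\alpha_r\in CH^2(X')^{\Gal(k'/k)},\qquad\Sigma_1,\ldots,\Sigma_r\in CH_2(X')$$
with the following properties:
\begin{enumerate}
\item[$(i)$] $\alpha_j\cdot\Sigma_i\equiv\delta_{ij}\bmod n$ for all $i,j$,
\item[$(ii)$] $z\cdot\Sigma_i\equiv0\bmod n$ for all $i$ and all $z\in CH^2(X)$.
\end{enumerate}
Moreover $H^*_{\textrm{\rm\'et}}(\overline X,\Z_\ell)$ is torsion-free for every $\ell\neq p$. If $n$ is a prime, there is also a smooth projective $X$ of dimension $n+2$ with $X'$ rational and with classes satisfying $(i)$ and $(ii)$.
\end{thm}

In particular no $\alpha_j$ is numerically equivalent to a cycle defined over $k$.

\begin{cor}\label{C}
Let $X$ be one of the varieties in Theorem \ref{B}.
\begin{enumerate}
\item[$(a)$] The group $(\Z/n)^r$ is a direct summand of $Q(X)$. Hence every finite abelian group embeds into $Q(X)$ for some geometrically rational $X$ over $k$.
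\item[$(b)$] Let $\ell\neq p$ be a prime dividing $n$. Then $(\Z_\ell/n)^r$ is a direct summand of $H^3_{nr}(X,\mathbb Q_\ell/\Z_\ell(2))$, and of the cokernel of
$$CH^2(X)\otimes\Z_\ell\longrightarrow H^4_{\textrm{\rm\'et}}(\overline X,\Z_\ell(2))^{G_k}/\text{\rm torsion}.$$
The map $CH^2(X)\otimes\Z_\ell\to H^4_{\textrm{\rm\'et}}(X,\Z_\ell(2))$ is not surjective either.
\end{enumerate}
\end{cor}
\begin{proof}
The class $n\alpha_j$ comes from $X$, as it is the sum of the conjugates of $\alpha_j$. So the $\alpha_j$ define a map $(\Z/n)^r\to Q(X)$, and intersection with the $\Sigma_i$ is a left inverse. Cup product with the classes of the $\Sigma_i$ gives the same conclusion for the cokernel in $(b)$. By the Hochschild--Serre spectral sequence $H^4_{\textrm{\'et}}(X,\Z_\ell(2))$ surjects onto $H^4_{\textrm{\'et}}(\overline X,\Z_\ell(2))^{G_k}$. Finally, as $X$ is geometrically rational, $H^3_{nr}(X,\mathbb Q_\ell/\Z_\ell(2))$ is isomorphic to the $\ell$-primary part of $Q(X)$; see \cite[\S2]{Pi1} or \cite[Corollary 1.2]{Kw}.
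\end{proof}

We can also say exactly in which codimensions descent fails for cycles modulo algebraic equivalence. Let $A^i$ denote the group of such cycles of codimension $i$.

\begin{cor}\label{D}
Let $k$ be a finite field and $0\leq i\leq d$. The map $A^i(X)\to A^i(\overline X)^{G_k}$ is surjective for all smooth projective geometrically rational $d$-folds $X$ over $k$ if and only if $i\leq1$ or $i\geq d-1$.
\end{cor}

Apart from \cite{Pi1} and \cite{Pal}, the closest earlier work is that of Scavia and Suzuki \cite{SS}. For each odd $p$ they found a $4$-fold with $H^3_{nr}(X,\mathbb Q_2/\Z_2(2))\neq0$ over some finite field of characteristic $p$. Its non-algebraic class is torsion, vanishes over $\overline k$, and comes from torsion in $H^3_{\textrm{\'et}}(\overline X,\Z_2)$, so this $4$-fold is not geometrically rational. They also have examples for every $\ell$, in dimension $2\ell+3$, over fields containing the $\ell^2$-th roots of unity. Non-torsion counterexamples of large dimension were obtained from classifying spaces in \cite{PY}. In the other direction, for $\ell\neq p$ the $\ell$-primary part of $H^3_{nr}$ vanishes for fibrations over a surface in conics \cite{PS}, and in Severi--Brauer varieties of prime index $\ell$ \cite{Pi2}. Our two constructions show that this breaks down when one takes a product of two such fibres, or a base of dimension three. As in \cite{AM}, the discriminants that we use are disconnected.

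We do not know whether $\ell+2$ is the least possible dimension for an odd prime $\ell$. In particular in characteristic two our smallest $\ell$-adic counterexample, with $\ell=3$, has dimension five, although descent fails in dimension four. Unlike those of \cite{Pal}, our varieties are not given by explicit equations, and we do not claim that $H^3_{\textrm{\'et}}(\overline X,\Z_\ell)$ vanishes.

\begin{cont}
Section 2 contains two Bertini lemmas for affine varieties over finite fields. In Section 3 we describe a smooth model for the Severi--Brauer variety of a cyclic algebra with smooth discriminant. In Section 4 we apply it twice, starting from a rational surface, and get the examples of dimension $2n$. In Section 5 we apply it once, over a rational threefold, and get the examples of dimension $\ell+2$. The last section proves Theorem \ref{A} and Corollary \ref{D}.
\end{cont}

\section{Divisors in general position}

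Let $k'/k$ be the extension of degree $n\geq2$, let $\sigma$ generate $G=\Gal(k'/k)$, and put $N=1+\sigma+\cdots+\sigma^{n-1}$. For a $k$-scheme $Y$ write $Y'=Y\times_kk'$. We use the same symbol for a cycle on $Y$ and for its pull-back to $Y'$. Degrees on $Y$ are taken over $k$, and degrees on $Y'$ over $k'$.

A divisor on a smooth $k$-scheme $Y$ is a \emph{norm} if it is the push-forward of a divisor $D$ on $Y'$; its pull-back to $Y'$ is then $ND$. A divisor class is a norm if it contains a norm. Multiples of $n$ are norms. On a projective curve the degree of a norm is divisible by $n$. On a projective surface the same holds for the intersection number of a norm with any class in $\Pic(Y)$.

\begin{defn}
A subset of a $k$-scheme is \emph{negligible} if the residue field of each of its points contains a copy of $k'$.
\end{defn}

Preimages of negligible sets are negligible, and negligible closed points have degree divisible by $n$. If $Z$ is a negligible subvariety, then $Z'$ has $n$ components, which are permuted freely by $G$ and are disjoint when $Z$ is smooth. In particular a divisor with negligible support is a norm.

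Fix a closed point $\m\in\PP^1_k$ of degree $n$ and put $U=\PP^1_k-\m$. This curve is affine, and a divisor on it is principal if and only if its degree is divisible by $n$. The complement of $U^3$ in $(\PP^1)^3$ is negligible. Note also that $U$ has infinitely many closed points whose degree lies in any given class modulo $n$.

\begin{lemma}\label{bert1}
Let $V$ be a smooth geometrically integral affine variety over $k$ of dimension at least two. Let $W\subsetneq V$ be a closed subscheme and let $\mathcal L$ be a line bundle on $V$ which is trivial on $W$. For every large enough $d$ the class of $\mathcal L^{\otimes d}$ contains a smooth geometrically irreducible divisor disjoint from $W$.
\end{lemma}
\begin{proof}
Lift a trivialisation of $\mathcal L|_W$ to a section $s$ of $\mathcal L$. Let the list $t_1,\ldots,t_m$ consist of generators of the module of sections of $\mathcal L$ vanishing on $W$, together with their products with generators of the algebra $\OO(V)$. The morphism $[s:t_1:\cdots:t_m]:V\to\PP^m$ sends $W$ to $o=[1:0:\cdots:0]$ and is an immersion of $V-W$ into $\PP^m-o$. By \cite[Theorem 1.2]{Po} the proportion of hypersurfaces of degree $d$ which avoid $o$ and cut out a smooth divisor on $V-W$ has a positive limit as $d\to\infty$. By \cite[Theorem 1.1]{CP} the proportion of those whose intersection with $V-W$ is geometrically irreducible tends to $1$. Pull back a hypersurface which has both properties.
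\end{proof}

Let $x,y,z$ be the coordinates on $(\PP^1)^3$. For a closed point $a\in\PP^1$ we write $\{x\in a\}$ for the fibre of $x$ over $a$, and similarly for $y$ and $z$. The use of $p$-th powers in the next proof is borrowed from \cite{Po}.

\begin{lemma}\label{bert2}
Let $W\subset U^3$ be a finite union of fibres of $x$, $y$ and $z$, including the three fibres over $\infty$. For every $F_0\in\OO(U^3)$ there is an $F\in\OO(U^3)$ which agrees with $F_0$ on $W$ and whose zero scheme is a smooth divisor outside $W$.
\end{lemma}
\begin{proof}
Since $\Pic(U)$ is finite, there is a $q\in\OO(U^3)$ whose zero set is $W$. The functions $qx,qy,qz$ are regular, so for any $g_0,\ldots,g_3\in\OO(U^3)$ the function
$$F=F_0+(qg_0)^p+(qg_1)^px+(qg_2)^py+(qg_3)^pz$$
is regular and agrees with $F_0$ on $W$. On $U^3-W\subset\mathbb A^3$ we have $\partial F/\partial x=\partial F_0/\partial x+(qg_1)^p$, and similarly for $y$ and $z$.

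Given a regular function $\phi$ on $U^3-W$ and a closed subset $Y\subseteq U^3-W$, there is a $g\in\OO(U^3)$ such that $\phi+(qg)^p$ does not vanish identically on any component of $Y$. Indeed, pick a closed point on each component, and let $g$ be $1$ at those points where $\phi$ vanishes and $0$ at the others. Choosing $g_1,g_2,g_3$ in turn in this way, we make the common zero set of the three partial derivatives of $F$ finite. Then we choose $g_0$ so that $F$ has no zero on this finite set.
\end{proof}

\section{Construction of the regular model}

Let $B$ be a smooth projective geometrically integral variety over $k$ and let $L$ be a line bundle on $B'$. Let $h$ be a section of the norm of $L$, which is the line bundle on $B$ with pull-back $\bigotimes_i\sigma^iL$. Assume that the zero scheme $\Delta$ of $h$ is a smooth divisor. We attach to these data a form of the models introduced by Artin \cite{Ar}.

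\begin{defn}
For $i\in\Z/n$ put
$$V_i=\OO\oplus\sigma^iL\oplus(\sigma^iL\otimes\sigma^{i+1}L)\oplus\cdots\oplus(\sigma^iL\otimes\cdots\otimes\sigma^{i+n-2}L).$$
Let $\phi_i:V_i\to\sigma^iL\otimes V_{i+1}$ be the map which sends the summand $\OO$ to the last summand of the target by $h$, and is the identity on the other summands. Let $X'\subset\prod_i\PP(V_i)$ be the closed subscheme of the fibre product over $B'$ which parametrises line subbundles $\Lambda_i\subset V_i$ with $\phi_i(\Lambda_i)\subset\sigma^iL\otimes\Lambda_{i+1}$ for all $i$. The group $G$ acts on $X'$ by shifting the indices, so $X'$ descends to a projective scheme $\pi:X(B,L,h)\to B$.
\end{defn}

Let $\xi_i\in\Pic(X')$ be the class of $\Lambda_i^{-1}$. Let $u_i:\Lambda_i\to\sigma^iL\otimes\Lambda_{i+1}$ be the map induced by $\phi_i$, and let $E_i$ be its zero scheme. Then $\sigma\xi_i=\xi_{i+1}$ and $\sigma E_i=E_{i+1}$. We often omit $\pi^*$ from the notation for divisor classes.

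\begin{prop}\label{model}
Let $X=X(B,L,h)$.
\begin{enumerate}
\item[$(a)$] The scheme $X$ is smooth and geometrically integral, and $\pi$ is flat of relative dimension $n-1$. Over $B'-\Delta'$ each projection $X'\to\PP(V_i)$ is an isomorphism.
\item[$(b)$] We have $u_0\cdots u_{n-1}=h$. The $E_i$ are smooth divisors meeting transversally, and every intersection of some of them is smooth over $\Delta'$ with geometrically irreducible fibres. Moreover $\sum_iE_i=\pi^*\Delta$ and
$$\xi_i-\xi_{i+1}=E_i-\sigma^iL\quad\text{in }\Pic(X').$$
\item[$(c)$] The intersection $\bigcap_iE_i$ maps isomorphically onto $\Delta'$, and every $\xi_i$ is trivial on it.
\item[$(d)$] For $\ell\neq p$ the group $H^*_{\textrm{\rm\'et}}(\overline X,\Z_\ell)$ is a direct sum of shifted copies of the cohomology of $\overline B$ and of components of $\overline\Delta$.
\end{enumerate}
\end{prop}
\begin{proof}
Work over an open set $O\subset B'$ on which the $\sigma^iL$ are trivial. Consider the $\mathbb G_m^n$-torsor over $X'|_O$ of generators $v_i$ of the $\Lambda_i$, and let $s_i$ be the first coordinate of $v_i$. The equations $\phi_i(v_i)=u_iv_{i+1}$ say that
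$$v_i=(s_i,\ u_is_{i+1},\ \ldots,\ u_i\cdots u_{i+n-2}s_{i+n-1}),\qquad(h-u_0\cdots u_{n-1})s_i=0.$$
As $v_0$ is nowhere zero, the $s_i$ generate the unit ideal. So the torsor is the open subscheme of
$$\{u_0\cdots u_{n-1}=h\}\subset O\times\mathbb A^n_u\times\mathbb A^n_s$$
on which no $v_i$ vanishes. This hypersurface is flat over $O$, and it is smooth because $\Delta$ is. The subscheme where a given non-empty set of the $u_i$ vanishes is the product of $\Delta'\cap O$ with an affine space. Away from $\Delta'$ the $\phi_i$ are isomorphisms. This gives $(a)$ and $(b)$. Where all $u_i$ vanish, $\Lambda_i$ is the summand $\OO$ of $V_i$, which gives $(c)$.

Let $\mathbb G_m$ act on the summand of $V_i$ with $j$ tensor factors with weight the residue of $i+j$ in $\{0,\ldots,n-1\}$. The $\phi_i$ are equivariant, so $\mathbb G_m$ acts on $X'$. The fixed locus in $\prod_i\PP(V_i)$ is the disjoint union of the sections along which every $\Lambda_i$ is a summand. On a summand $\phi_i$ is either the identity or multiplication by $h$. Hence each of these sections meets $X'$ in a copy of $B'$, in a copy of $\Delta'$, or not at all. The motive of a smooth projective variety with a $\mathbb G_m$-action is a direct sum of Tate twists of the motives of the components of the fixed locus \cite[\S3]{Br}. Claim $(d)$ follows.
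\end{proof}

Let $\iota:C\to B$ be a union of components of $\Delta$, and let $E_i^C$ be the part of $E_i$ lying over $C'$. For $\mu\in\Pic(C')$ let $E_i^C[\mu]\in CH^2(X')$ be the push-forward of the pull-back of $\mu$ to $E_i^C$. Then
\begin{equation}\label{rules}
\sigma\big(E_i^C[\mu]\big)=E_{i+1}^C[\sigma\mu],\qquad\sum_iE_i^C[\mu]=\pi^*\iota_*\mu.
\end{equation}

\section{Fibrations over a rational surface}

In this section we prove the part of Theorem \ref{B} concerning dimension $2n$. All congruences between integers are modulo $n$.

\begin{lemma}\label{surface}
There is a smooth projective $k$-rational surface $R$ with pairwise disjoint smooth irreducible curves $C_{t,j}$, for $t=1,2,3$ and $0\leq j\leq r$, and with divisors $P_{t,j}$, for $t=1,2$ and $1\leq j\leq r$, such that:
\begin{enumerate}
\item[$(a)$] the field of constants of each $C_{t,j}$ has degree prime to $n$, and for $j\geq1$ the curve $C_{2,j}$ is a projective line over this field,
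\item[$(b)$] the classes of $\Delta_t=\sum_{j=0}^rC_{t,j}$, and of $C_{3,j}-C_{1,j}-C_{2,j}$ for $j\geq1$, are norms,
\item[$(c)$] $C_{s,i}\cdot P_{t,j}\equiv\delta_{st}\delta_{ij}$ for $s,t\in\{1,2\}$ and $1\leq i,j\leq r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose distinct closed points $a_{t,j}\in U$ of degree $\equiv1$, for $t=1,2$ and $1\leq j\leq r$. Choose $f,g\in\OO(U)$ with reduced zero divisors such that $f$ vanishes at every $a_{t,j}$ and $g(0)=0$. Let
$$R^\circ=\{(x,y,[w_0:w_1])\in U^3\ :\ f(x)w_0=g(y)w_1\}.$$
This affine surface is open in the blow-up of $U^2$ along the finite reduced scheme $f(x)=g(y)=0$, so it is smooth and rational. For $t=1,2$ and $j\geq1$ put
$$C_{t,j}=\{x\in a_{t,j},\ w_1=0\},\qquad P_{t,j}=\{x\in a_{t,j},\ y=0\}.$$
The curve $P_{t,j}$ meets $C_{t,j}$ transversally in one closed point, isomorphic to $a_{t,j}$, and misses the other curves $C_{s,i}$ just defined. These $2r$ curves $C_{t,j}\cong a_{t,j}\times U$ are components of the smooth fibre $w_1=0$, so they are disjoint and have trivial normal bundles. Let $\Pi\subset\Pic(R^\circ)$ be the subgroup which they generate. Every element of $\Pi$ is trivial on each of these curves, and on every curve disjoint from all of them.

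We may therefore apply Lemma \ref{bert1} repeatedly, with $\mathcal L\in\Pi$, with $d\equiv1$, and with $W$ the union of the curves $C_{t,j}$ chosen so far. In this way we get smooth geometrically irreducible curves $C_{3,1},\ldots,C_{3,r},C_{1,0},C_{2,0},C_{3,0}$ such that all the $C_{t,j}$ are disjoint and the classes in $(b)$ lie in $n\Pic(R^\circ)$.

Resolve the closure of $R^\circ$ in $(\PP^1)^3$, and blow up points outside $R^\circ$ until the closures of the $C_{t,j}$ are smooth and disjoint. Let $R$ be the resulting surface, and replace all curves by their closures. Claim $(a)$ is clear, and $(b)$ and $(c)$ hold because $R-R^\circ$ is negligible.
\end{proof}

Put $\Delta=\Delta_1+\Delta_2+\Delta_3$. Choose line bundles $L_t$ on $R'$ with norm $\OO(\Delta_t)$, and sections $h_t$ of these norms with divisor $\Delta_t$. Let $X_1=X(R,L_1+L_3,h_1h_3)$. We keep the notation $\xi_i$ for its tautological classes, and write $E_i^1,E_i^3$ for the parts of $E_i$ over $\Delta_1,\Delta_3$.

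The line bundle $L_2+L_3-E_0^3$ on $X_1'$ has norm $\OO(\Delta_2)$. Dividing $h_2h_3$ by the norm of the canonical section of $\OO(E_0^3)$, we get a section $h$ of this norm whose divisor is the preimage of $\Delta_2$. This divisor is smooth, since $X_1\to R$ is smooth over $\Delta_2$. Define
$$X=X(X_1,\ L_2+L_3-E_0^3,\ h),$$
and let $\pi:X\to R$ be the projection. Write $\eta_i$ and $E_i^2$ for the tautological classes and divisors of this second step.

By Proposition \ref{model} the variety $X$ is smooth and projective of dimension $2n$, the map $\pi$ is flat, and $X'$ is rational. The cohomology of $\overline X$ is a sum of shifted copies of that of $\overline R$, of curves, and of projective bundles over curves, so it is torsion-free. Over $R-\Delta$ the variety $X$ is the fibre product of $X(R,L_1+L_3,h_1h_3)$ and $X(R,L_2+L_3,h_2h_3)$. In $\Pic(X')$ we have
\begin{equation}\label{rel}
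(1-\sigma)\xi_0=E_0^1+E_0^3-L_1-L_3,\qquad(1-\sigma)\eta_0=E_0^2+E_0^3-L_2-L_3.
\end{equation}
For a component $C$ of $\Delta_t$ let $E_i^C\subset X'$ be the part of $E_i^t$ over $C'$. It is smooth over the irreducible curve $C'$, with irreducible fibres, and the formulas \eqref{rules} remain valid. Let $\mathcal V\subset CH^2(X')$ be the subgroup generated by the components of the closed fibres of $X'\to R'$.

\begin{lemma}\label{test}
Fix $j\geq1$ and put $C=C_{2,j}$. Let $\Sigma_j=E_0^C\cdots E_{n-1}^C\cdot\xi_0^{n-2}\in CH_2(X')$. Then $\Sigma_j$ is $G$-invariant, and
\begin{enumerate}
\item[$(a)$] $\Sigma_j$ has intersection number zero with any product of two of the classes $\xi_i,\eta_i,E_i^C$ of the form $\xi_i\xi_{i'}$, $\xi_i\eta_{i'}$, $\eta_i\eta_{i'}$ or $E_i^CE_{i'}^C$,
\item[$(b)$] $\mathcal V\cdot\Sigma_j=0$,
\item[$(c)$] $(a\xi_0+b\eta_0)\cdot\pi^*D\cdot\Sigma_j=a\,(C\cdot D)$ for $a,b\in\Z$ and $D\in\Pic(R)$.
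\end{enumerate}
\end{lemma}
\begin{proof}
By Proposition \ref{model}$(c)$ the $G$-stable subvariety $Y=\bigcap_iE_i^C$ is isomorphic to the preimage of $C'$ in $X_1'$, and the $\eta_i$ are trivial on it. The conjugates of $L_1+L_3$ have the same degree on the projective line $C'$ and their sum is trivial there, so each of them is trivial on $C'$. Hence $Y\cong C'\times\PP^{n-1}$, and all the $\xi_i$ restrict to the hyperplane class. So $\Sigma_j$ is the class of $C'\times(\text{line})$, and it is invariant. By Proposition \ref{model}$(b)$ the restriction of $E_i^C$ to $Y$ is pulled back from $C'$. Claims $(a)$ and $(c)$ follow.

A fibre component which meets $Y$ has the form $E_i^C[\mu]$. By the self-intersection formula its restriction to $Y$ is $\mu\cdot E_i^C|_Y$. This is a product of two classes from the curve $C'$, so it vanishes.
\end{proof}

\begin{prop}\label{classes1}
There are $\alpha_1,\ldots,\alpha_r\in CH^2(X')^G$ with $\alpha_j\cdot\Sigma_i\equiv\delta_{ij}$.
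\end{prop}
\begin{proof}
Fix $j$ and put $A_1=P_{2,j}$, $A_2=-P_{1,j}$ and $A_3=A_1+A_2$. By Lemma \ref{surface} we have $A_t\cdot C\equiv0$ for every component $C$ of $\Delta_t$. By Lang's theorem the norm map $\Pic^0(C')\to\Pic^0(C)$ is surjective. The curve $C'$ has a divisor of degree one over its field of constants, and the field of constants of $C$ has degree prime to $n$. Hence $A_t|_C=N\nu_C$ for some $\nu_C\in\Pic(C')$.

Put $\beta=\xi_0A_1+\eta_0A_2$. By \eqref{rel},
$$(1-\sigma)\beta=\sum_CE_0^C[N\nu_C]-\pi^*\zeta,\qquad\zeta=\sum_{t=1}^3L_t\cdot A_t\in CH_0(R').$$
By \eqref{rules}, modulo $(1-\sigma)\mathcal V$ the class $E_0^C[\sigma^i\nu_C]$ equals $E_{-i}^C[\nu_C]$, and so $E_0^C[N\nu_C]$ equals $\pi^*\iota_*\nu_C$. Now
$$n\sum_C\deg\nu_C=\sum_t\Delta_t\cdot A_t=n\deg\zeta.$$
As $R'$ is rational, it follows that $\sum_C\iota_*\nu_C=\zeta$ in $CH_0(R')$. Therefore $(1-\sigma)\beta=(1-\sigma)v$ for some $v\in\mathcal V$. The class $\alpha_j=\beta-v$ is invariant, and by Lemma \ref{test} we have $\alpha_j\cdot\Sigma_i=C_{2,i}\cdot P_{2,j}\equiv\delta_{ij}$.
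\end{proof}

\begin{lemma}\label{norm}
Let $D$ be either $R$ or an integral curve in $R$ not contained in $\Delta$. Suppose that the fibre of $\pi$ over the generic point of $D$ has a divisor of bidegree $(a,b)$.
\begin{enumerate}
\item[$(a)$] If $D=R$, then $a\equiv b\equiv0$.
\item[$(b)$] If $D$ is a curve, then $a\,(C_{2,j}\cdot D)\equiv0$ for every $j\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K=k(D)$ and $K'=K\otimes_kk'$. Trivialise the $L_t$ over $K'$, so that the $h_t$ become elements of $K^*$. Over $K'$ the fibre is $\PP^{n-1}\times\PP^{n-1}$, and our divisor is the divisor of a rational section $s$ of $a\xi_0+b\eta_0$. Let $u$ and $v$ be the sections $u_0$ belonging to the two factors. Then $u^av^b$ is a nowhere vanishing section of $(1-\sigma)(a\xi_0+b\eta_0)$. The divisor of $s$ is invariant, so $s/\sigma s=c\,u^av^b$ with $c\in K'^*$. Multiplying the conjugates of this equation, we see that $(h_1h_3)^a(h_2h_3)^b$ is a norm from $K'$. Hence the pull-back of the divisor
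$$a\Delta_1+b\Delta_2+(a+b)\Delta_3$$
to the normalisation of $D$ is a norm, as a divisor and not only as a class.

If $D=R$, then the multiplicities of this divisor along $C_{1,1}$ and $C_{2,1}$ are divisible by $n$, since these curves stay irreducible over $k'$. This proves $(a)$.

If $D$ is a curve, then the part of this divisor lying over any one component of $\Delta$ is also a norm. With $c_t=C_{t,j}\cdot D$ we get
$$ac_1\equiv0,\qquad bc_2\equiv0,\qquad(a+b)c_3\equiv0.$$
By Lemma \ref{surface}$(b)$ we have $c_3\equiv c_1+c_2$. So the sum of the integers $ac_2$ and $bc_1$ is divisible by $n$, and their product $(ac_1)(bc_2)$ is divisible by $n^2$. Thus the rational number $ac_2/n$ is a root of a monic quadratic polynomial over $\Z$, and so it is an integer.
\end{proof}

\begin{prop}\label{vanish1}
We have $z\cdot\Sigma_j\equiv0$ for all $z\in CH^2(X)$ and $j\geq1$.
\end{prop}
\begin{proof}
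Let $K=k(R)$. We first find generators of $CH^2(X_K)$ by means of $K$-theory, as in \cite{Pe}. The variety $X_K$ is a product of two Severi--Brauer varieties. By Quillen's computation \cite[\S8]{Qu} (see \cite{Pan,Pe} for products) the map $K_0(X_K)\to K_0(X_{\overline K})$ is injective, and its image has a basis
$$m_{a,b}[\OO(a,b)],\qquad0\leq a,b<n,$$
for certain positive integers $m_{a,b}$. Let $d$ be the order of $(a,b)$ in $(\Z/n)^2$. Taking determinants and using Lemma \ref{norm}$(a)$, we see that $d$ divides $m_{a,b}$.

Write $(a,b)=\frac nd(a',b')$ and let $k_d\subseteq k'$ be the subfield of degree $d$. The norm of $a'\xi_0+b'\eta_0$ from $X'$ to $X\times_kk_d$ is a line bundle of bidegree $(a,b)$. Let $\mathcal E_{a,b}$ be its direct image on $X$. The class of $\mathcal E_{a,b}$ on $X_{\overline K}$ is $d[\OO(a,b)]$, so these bundles generate $K_0(X_K)$. For a subvariety $Z$ of codimension two we have $c_2(\OO_Z)=-[Z]$, see \cite[Example 15.3.1]{Fu}. Hence $CH^2(X_K)$ is generated by the second Chern classes of the $\mathcal E_{a,b}$ and by the products of two of their first Chern classes. On $X'$ each $\mathcal E_{a,b}$ is a direct sum of line bundles in the span of the $\xi_i$ and $\eta_i$. By Lemma \ref{test}$(a)$ these classes have intersection number zero with $\Sigma_j$.

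By the localisation sequence it remains to treat subvarieties $Z\subset X$ of codimension two which do not dominate $R$. If $\pi(Z)$ is a point, we use Lemma \ref{test}$(b)$.

Suppose that $D=\pi(Z)$ is a curve not contained in $\Delta$. Then $Z$ is a divisor in $\pi^{-1}(D)$, of some bidegree $(a,b)$ over the generic point of $D$. By localisation on $\pi^{-1}(D)'$, the class $Z-(a\xi_0+b\eta_0)\cdot\pi^*D$ lies in $\mathcal V$. So $Z\cdot\Sigma_j=a\,(C_{2,j}\cdot D)\equiv0$ by Lemmas \ref{test} and \ref{norm}$(b)$.

Finally suppose that $\pi(Z)$ is a component $C$ of $\Delta$. We may assume that $C=C_{2,j}$, as otherwise $Z$ is disjoint from the support of $\Sigma_j$. The components of $Z'$ are permuted transitively by $G$, so they all have the same intersection number with $\Sigma_j$. Let $Z_1$ be one of them. If $Z_1$ lies in only one $E_i^C$, then its stabiliser is trivial and $Z\cdot\Sigma_j=n(Z_1\cdot\Sigma_j)$. Otherwise $Z_1=E_i^C\cap E_{i'}^C$ for some $i\neq i'$, and $Z_1\cdot\Sigma_j=0$ by Lemma \ref{test}$(a)$.
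\end{proof}

Propositions \ref{classes1} and \ref{vanish1} prove Theorem \ref{B} in dimension $2n$. For $n=2$ they also prove its last assertion, since then $2n=n+2$.

\section{Fibrations over a rational threefold}

In this section $n=\ell$ is an odd prime, possibly equal to $p$, and congruences are modulo $\ell$. The obstruction comes from the next lemma. It is an elementary relative of the obstructions of Atiyah and Hirzebruch \cite{AH}, which were adapted to finite fields in \cite{SS} and \cite{Be}.

\begin{lemma}\label{cong}
Let $Z$ be a projective variety of dimension $\ell$ over $k$, and let $D\in\Pic(Z')$ satisfy $ND=0$. Then $D\cdot\sigma D\cdots\sigma^{\ell-1}D\equiv0$.
\end{lemma}
\begin{proof}
By Snapper's formula this intersection number is
$$\sum_{I\subseteq G}(-1)^{|I|}\chi\Big(Z',\OO\big(-\sum_{g\in I}gD\big)\Big).$$
The terms do not change when $I$ is translated by an element of $G$, and the orbit of $I$ has $\ell$ elements unless $I=\emptyset$ or $I=G$. These two terms cancel, since $ND=0$ and $\ell$ is odd.
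\end{proof}

Let $\theta$ generate a normal basis of $k'/k$. As $\ell\geq3$, the elements $1,\theta,\sigma\theta$ are linearly independent over $k$. There are at least two closed points of degree $\ell$ on $\PP^1$, so we may assume that $\m$ is the point given by an element $\theta'\in k'$ which is not conjugate to $\theta$. Choose distinct closed points $a_1=\infty,a_2,\ldots,a_r$ of degree $\equiv1$ and $a_1^*,\ldots,a_r^*$ of degree $\equiv-1$, and let $\mathcal A$ be the set of these $2r$ points. Choose also distinct closed points $b_0=\infty,b_1,\ldots,b_r$ of degree $\equiv1$.

For $j\geq1$ let $\rho_j\in\OO(U)$ be $1$ at $a_j$ and $0$ at the other points of $\mathcal A$. Let $\lambda_j\in\OO(U)$ be $1$ at $b_j$ and $0$ at the other $b_i$. Put $\psi_0=\theta$ and $\psi_j=\theta+(\sigma\theta-\theta)\rho_j(x)$ for $j\geq1$. For a function $\phi$ over $k'$ write $\mathrm{Nm}(\phi)$ for the product of its conjugates, and set
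$$F_0=\frac{\mathrm{Nm}(z-\theta)+\sum_{j=1}^r\lambda_j(y)\big(\mathrm{Nm}(z-\psi_j)-\mathrm{Nm}(z-\theta)\big)}{\mathrm{Nm}(z-\theta')}\in\OO(U^3).$$
Let $W\subset U^3$ be the union of $\{z=\infty\}$, of the $\{x\in a\}$ for $a\in\mathcal A$, and of the $\{y\in b_j\}$. Let $F$ be given by Lemma \ref{bert2}. Then $F=1$ on $\{z=\infty\}$, and
\begin{equation}\label{restr}
F=\frac{\mathrm{Nm}(z-\theta)}{\mathrm{Nm}(z-\theta')}\ \text{ on }\{x\in a\},\qquad
F=\frac{\mathrm{Nm}(z-\psi_j)}{\mathrm{Nm}(z-\theta')}\ \text{ on }\{y\in b_j\}.
\end{equation}
The zero set of $F$ on $W$ is negligible. Indeed, if a residue field $\kappa$ does not contain $k'$, then $\kappa\otimes_kk'$ is a field in which $1,\theta,\sigma\theta$ are independent over $\kappa$. Hence $z-\theta-(\sigma\theta-\theta)\rho\neq0$ for all $z,\rho\in\kappa$.

Let $S_0\subset(\PP^1)^3$ be the closure of the zero divisor of $F$, and let $T_{j,0}=\{x\in a_j\}\cup\{x\in a_j^*\}$. The surface $S_0\cup\bigcup_jT_{j,0}$ is reduced and its singular locus is negligible. By \cite{CJS}, a reduced excellent scheme of dimension two can be resolved by successively blowing up regular centres contained in the singular locus. Blowing up the same centres in the ambient threefold, we get a smooth projective rational threefold $B\to(\PP^1)^3$ in which the strict transforms $S,T_1,\ldots,T_r$ are smooth and pairwise disjoint. All the centres are negligible.

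The divisors $S_0$ and $T_{j,0}$ are principal on $U^3$. So the classes of $S$ and $T_j$ are represented by divisors with negligible support, and hence they are norms. Choose $L$ on $B'$ and $h$ such that $h$ has divisor $S+\sum_jT_j$, and put $X=X(B,L,h)$. This is a smooth projective variety of dimension $\ell+2$, and $X'$ is rational.

We make a specific choice of a class $L_j\in\Pic(B')$ with $NL_j=T_j$. The divisor $x^*(a_j+a_j^*)-T_j$ is exceptional, so it equals $NK_j$ for a divisor $K_j$ on $B'$ supported on the exceptional locus. Put
$$L_j=x^*\OO(d_j)-K_j,\qquad d_j=(\deg a_j+\deg a_j^*)/\ell.$$
Now define
\begin{equation}\label{sigma2}
\Sigma_j=\prod_{s=0}^{\ell-1}\big(E_s^{T_j}-\sigma^sL_j\big)\in CH_2(X').
\end{equation}
The factors are the conjugates of one class, and their sum is zero by Proposition \ref{model}$(b)$. Applying Lemma \ref{cong} to the subvarieties of codimension two in $X$, we get property $(ii)$ of Theorem \ref{B}. It remains to construct the $\alpha_j$.

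Put $P=\sum_{s=0}^{\ell-1}s\sigma^s\in\Z[G]$, so that $(\sigma-1)P=\ell-N$. For $M,K\in\Pic(S')$ write $\langle M,K\rangle=PM\cdot K$. If $NM=0$, then $\langle M,K\rangle\equiv0$ whenever $K$ is invariant or lies in $(\sigma-1)\Pic(S')$. In the first case the numbers $\sigma^sM\cdot K$ are equal and have sum zero. In the second case we use $(\sigma-1)PM=\ell M$.

\begin{lemma}\label{holonomy}
There are $M_1,\ldots,M_r\in\Pic(S')$ with $NM_j=0$ and $\langle M_j,L_i|_{S'}\rangle\equiv\delta_{ij}$.
\end{lemma}
\begin{proof}
Let $a\in\mathcal A$ and $0\leq j\leq r$. The divisors $x^*a$ and $y^*b_j$ on $S$ have negligible support, so $G$ permutes their components on $S'$ freely. By keeping one component from each orbit, with its multiplicity, we get divisors $K_a$ and $C_j$ on $S'$ with $NK_a=x^*a$ and $NC_j=y^*b_j$. We restrict the choice as follows.

By \eqref{restr}, a component of $x^*a$ which is not contained in $\{y\in\m\}$ lies in $\{z=\sigma^u\theta\}$ or in $\{z=\sigma^u\theta'\}$ for a unique $u\in\Z/\ell$. From its orbit we keep the member with $u=0$. Similarly, a component of $y^*b_j$ which meets $\{x\in a\}$ for some $a\in\mathcal A$ lies in the closure of $\{z=\sigma^u\psi_j(x)\}$ or in $\{z=\sigma^u\theta'\}$. Here $u$ is unique, because these $2\ell$ loci are disjoint over $\mathcal A$, and again we keep the member with $u=0$. In the remaining orbits we choose arbitrarily.

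Let $1\leq s\leq\ell-1$. The divisors $\sigma^sC_j$ and $K_a$ can only meet inside $\{x\in a,\ y\in b_j\}$. There $z\in\{\theta,\theta'\}$ on $K_a$, while $z\in\{\sigma^s\psi_j(a),\sigma^s\theta'\}$ on $\sigma^sC_j$. So the two divisors are disjoint unless $\sigma^s\psi_j(a)=\theta$, that is, unless $j\geq1$, $a=a_j$ and $s=\ell-1$.

In this last case they meet only inside $\Xi=\{x\in a_j,\ y\in b_j,\ z=\theta\}$. By our choices, in a neighbourhood of $\Xi$ they coincide with $y^*b_j$ and $x^*a_j$. So their intersection number is the part of $x^*a_j\cdot y^*b_j$ supported on $\Xi$. By the projection formula for the birational map $S\to S_0$, this is the length over $k'$ of the intersection of $S_0'$ with $a_j\times b_j\times\PP^1$ at $z=\theta$. By \eqref{restr} this length is $\deg a_j\deg b_j\equiv1$. Therefore
$$\langle C_j,K_a\rangle\equiv\begin{cases}-1,&\text{if $j\geq1$ and $a=a_j$,}\\0,&\text{otherwise.}\end{cases}$$

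Put $M_j=C_j-(\deg b_j)C_0$. Then $NM_j=y^*(b_j-(\deg b_j)b_0)$ is principal. Since $S$ and $T_i$ are disjoint, the divisors $K_i|_{S'}$ and $K_{a_i}+K_{a_i^*}$ have the same norm. The group $\mathrm{Div}(S')$ is a permutation module, so their difference lies in $(\sigma-1)\mathrm{Div}(S')$. As $x^*\OO(d_i)$ is invariant, we conclude that
$$\langle M_j,L_i|_{S'}\rangle\equiv-\langle M_j,K_{a_i}+K_{a_i^*}\rangle\equiv\delta_{ij}.\qedhere$$
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{B}]
Fix $j$, write $M=M_j$, and let $\iota:S\to B$ be the inclusion. The centres of the blow-ups are smooth and negligible. By the blow-up formula $CH^2(B')$ is therefore the direct sum of the trivial module $\Z^3$ and of induced $G$-modules. Hence $H^1(G,CH^2(B'))=0$, and $\iota_*M=(\sigma-1)\gamma$ for some $\gamma\in CH^2(B')$.

Put $\mu_s=M+\sigma M+\cdots+\sigma^{s-1}M$. Since $NM=0$, this depends only on $s$ modulo $\ell$, and $\sigma\mu_s=\mu_{s+1}-M$. Let $\beta=\sum_sE_s^S[\mu_s]$. By \eqref{rules} we have $\sigma\beta=\beta-\pi^*\iota_*M$. So $\alpha=\beta+\pi^*\gamma$ is $G$-invariant.

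Expand the product \eqref{sigma2} defining $\Sigma_i$. The terms which involve both kinds of factors fall into $G$-orbits of size $\ell$, so their total intersection number with $\alpha$ is divisible by $\ell$. The term $\prod_s\sigma^sL_i$ has intersection number zero with $\alpha$, because $\alpha$ is supported over a curve in $B'$. The remaining term is the class of $\bigcap_sE_s^{T_i}$, which maps isomorphically onto $T_i'$ and is disjoint from the support of $\beta$. Hence $\alpha\cdot\Sigma_i\equiv\gamma\cdot T_i$. On the other hand
$$\langle M,L_i|_{S'}\rangle=P(\sigma-1)\gamma\cdot L_i=(\ell-N)\gamma\cdot L_i\equiv-\gamma\cdot NL_i=-\gamma\cdot T_i.$$
By Lemma \ref{holonomy} the class $\alpha_j=-\alpha$ satisfies $\alpha_j\cdot\Sigma_i\equiv\delta_{ij}$.
\end{proof}

\section{Threefolds and other codimensions}

We will use the following result of Koll\'ar and Tian \cite[Theorem 7]{KT}. If $X$ is a smooth projective $d$-fold over a finite field and $\overline X$ is separably rationally connected, for example rational, then $A^{d-1}(X)\to A^{d-1}(\overline X)^{G_k}$ is an isomorphism.

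\begin{proof}[Proof of Theorem \ref{A}]
Part $(a)$ follows from Theorem \ref{B} and Corollary \ref{C}$(a)$ with $n=2$. We prove $(b)$. It is trivial in dimension at most one. For a surface we have $CH^2(\overline X)=\Z$, and $X$ has a zero-cycle of degree one by the Lang--Weil estimates.

Let $X$ be a threefold, and let $M\subset CH^2(\overline X)$ be the subgroup of algebraically trivial classes. By the theorem of Koll\'ar and Tian it is enough to show that every $z\in M^{G_k}$ comes from $CH^2(X)$. By Abhyankar's elimination of indeterminacy (see \cite{Ab} and \cite[\S4]{CoP}) there is a birational morphism $f:Y\to\overline X$, where $Y$ is obtained from $\PP^3$ by blowing up points and smooth irreducible curves. Let $k_1/k$ be a finite extension, of degree $e$ say, over which $f$ and all the centres are defined. Let $J$ be the product of the Jacobians of these curves.

The group of algebraically trivial classes in $CH^2(Y)$ is $J(\overline k)$. Since $f_*f^*$ is the identity, $M$ is a $G_{k_1}$-equivariant direct summand of $J(\overline k)$. So $M$ is a divisible torsion group whose primary components have finite corank, and $M^{G_{k_1}}$ is finite. Every point of $J(k_1)$ is represented by divisors defined over the finite field $k_1$. Hence every element of $M^{G_{k_1}}$ comes from $CH^2(X\times_kk_1)$.

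Let $\Phi\in G_k$ be the Frobenius. The endomorphism $1+\Phi+\cdots+\Phi^{e-1}$ of $M$ has kernel contained in the finite group $M^{G_{k_1}}$, so it is surjective. Write $z=(1+\Phi+\cdots+\Phi^{e-1})w$. Then $(\Phi^e-1)w=(\Phi-1)z=0$, so $w$ comes from a cycle on $X\times_kk_1$. The push-forward of this cycle to $X$ maps to $z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
The case $i=0$ is trivial. For $i=1$ we have $A^1(\overline X)=\Pic(\overline X)$, and $\Pic(X)=\Pic(\overline X)^{G_k}$ because $\mathrm{Br}(k)=0$. The case $i=d$ follows from the Lang--Weil estimates, and the case $i=d-1$ is the theorem of Koll\'ar and Tian.

Now let $2\leq i\leq d-2$. Take the $4$-fold $X$ and the classes $\alpha_1,\Sigma_1$ given by Theorem \ref{B} for $n=2$. On $X'\times\PP^{d-4}$ the invariant class $\alpha_1\times\PP^{d-i-2}$ has codimension $i$, and its intersection number with $\Sigma_1\times\PP^{i-2}$ is odd. For a cycle $z$ of codimension $i$ defined over $k$, the corresponding number is
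$$\mathrm{pr}_{X*}\big(z\cdot[X\times\PP^{i-2}]\big)\cdot\Sigma_1,$$
which is even by property $(ii)$. So the invariant class is not algebraically equivalent to a cycle defined over $k$.
\end{proof}

\end{document}
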